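\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
{\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
{\endinnercustomtheorem}
\newtheorem{innercustomcorollary}{Corollary}
\newenvironment{customcorollary}[1]
{\renewcommand\theinnercustomcorollary{#1}\innercustomcorollary}
{\endinnercustomcorollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathfrak{B}^c}
\newcommand{\Or}{\mathfrak{O}}
\DeclareMathOperator{\Sol}{Sol}
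\DeclareMathOperator{\fork}{fork}
\DeclareMathOperator{\nae}{nae}

\begin{document}

\title{On the symmetric exchanges of pairs of bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matroid, toric ideal, base exchange, White's conjecture, Gabow's conjecture, PSPACE}

\begin{abstract}
White conjectured in $1980$ that two pairs of bases of a matroid with the same multiset union are joined by symmetric exchanges. Larson recently found a counterexample.

We prove that deciding whether two pairs are joined is PSPACE-complete for binary matroids, and that pairs which are joined may need a number of exchanges exponential in the rank. Both statements persist if any fixed number of elements may be exchanged at once. In the positive direction, we prove that in a matroid representable in characteristic zero every pair of bases is joined to its reverse. For rational matrices polynomially many exchanges suffice, which is a polynomial version of Gabow's conjecture.
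\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem description}

Let $M$ be a matroid of rank $r$ on a finite set $E$, and let $(B_1,B_2)$ be an ordered pair of its bases. Suppose that $X\subset B_1\setminus B_2$ and $Y\subset B_2\setminus B_1$ are such that
$$B_1'=(B_1\setminus X)\cup Y\quad\text{and}\quad B_2'=(B_2\setminus Y)\cup X$$
are bases. We call the passage from $(B_1,B_2)$ to $(B_1',B_2')$ a \emph{$q$-exchange} if $1\leq\lvert X\rvert\leq q$. A $1$-exchange is a \emph{symmetric exchange}. Two pairs are \emph{equivalent} if a sequence of symmetric exchanges leads from one to the other, and \emph{compatible} if they have the same union as a multiset. Equivalent pairs are compatible.

These notions have an algebraic meaning. Fix a field $\K$ and take a variable $y_B$ for each basis $B$. The \emph{toric ideal} $I_M$ consists of the polynomials that vanish under the substitution $y_B=\prod_{e\in B}x_e$. Its subideal $J_M$ is generated by the binomials $y_{B_1}y_{B_2}-y_{B_1'}y_{B_2'}$ of symmetric exchanges. White conjectured that $I_M=J_M$, and that the same holds with noncommuting variables. In degree two the latter says:

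\begin{conjecture}[White, \cite{Wh80}]\label{ConjectureWhite}
Compatible pairs of bases are equivalent.
\end{conjecture}

Hamidoune predicted moreover that $r$ exchanges always suffice (see \cite{BeSc22}). The case of a pair and its reverse is older:

\begin{conjecture}[Gabow, \cite{Ga76}]\label{ConjectureGabow}
Every pair of bases $(B_1,B_2)$ can be transformed into $(B_2,B_1)$ by at most $r$ symmetric exchanges.
\end{conjecture}

In $2026$ Larson \cite{Lar26} disproved Conjecture \ref{ConjectureWhite} by a binary matroid of rank $9$. This leaves unanswered the question that the conjecture was meant to settle:

\begin{question}\label{Question}
Which pairs of bases are equivalent, and how many exchanges do they need? Equivalently, up to the order of bases, which quadratic binomials belong to $J_M$?
\end{question}

\subsection{State of the art}

Conjecture \ref{ConjectureWhite} holds for graphic \cite{FaRiSh85}, split \cite{BeSc22} and regular matroids \cite{BeMaSc24}. In these classes the number of exchanges is polynomial, for instance at most $2r^2$ for regular matroids, and Conjecture \ref{ConjectureGabow} holds as well. Longer sequences of bases are treated in \cite{Bl08,KoRa26} for graphic matroids, and by Ercan \cite{Er26} for regular matroids, split matroids and several other classes. For an arbitrary matroid the ideals $I_M$ and $J_M$ agree in high degrees \cite{LaMi14}, and Laso\'n \cite{La16} proved that the threshold depends only on the rank.

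The known failure is very small. Ercan \cite{Er26} showed that for Larson's matroid, and for all its circuit-hyperplane relaxations, the vector space $I_M/J_M$ has dimension one. One could therefore hope that Conjecture \ref{ConjectureWhite} can be repaired by an additional invariant, and that equivalent pairs are always at polynomial distance. Related problems point both ways. Reconfiguration of disjoint bases by exchanges with unused elements is decidable in polynomial time \cite{HaIwKoOkSa24}. Reconfiguration of common bases of two unrelated matroids needs exponentially many oracle calls \cite{KoMaSc23}, but in Question \ref{Question} the second matroid is the dual of the first.

As for Conjecture \ref{ConjectureGabow}, even the equivalence of $(B_1,B_2)$ and $(B_2,B_1)$, with no bound on the number of steps, appears to have been known only for special classes such as those above. One of its consequences, the equitability of matroids, was proved directly in \cite{AkLiRaVe25}. Other exchange properties in characteristic zero were derived from Grassmann--Pl\"ucker identities by Oki and Schwarcz \cite{OkSc25}.

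\subsection{Our results}

We show that Question \ref{Question} has a positive answer for reversed pairs in characteristic zero, while for general pairs it is as hard as it can be.

The first result says that multiple exchanges can be carried out by single ones. It is a version of a conjecture of Kotlar and Ziv \cite{KoZi11} in which the number of steps is not prescribed.

\begin{customtheorem}{\ref{TheoremReverse}}
Let $B_1,B_2$ be bases of a matroid representable over a field of characteristic zero. For every $X\subset B_1\setminus B_2$ there exists $Y\subset B_2\setminus B_1$ such that $((B_1\setminus X)\cup Y,(B_2\setminus Y)\cup X)$ is a pair of bases equivalent to $(B_1,B_2)$. In particular, $(B_1,B_2)$ is equivalent to $(B_2,B_1)$.
\end{customtheorem}

Thus in these matroids any sequence of bases can be permuted by symmetric exchanges. The reversal also comes with a bound:

\begin{customtheorem}{\ref{TheoremBound}}
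Let $M$ be represented by a complex matrix with $r$ independent rows, and let $\Delta$ be the largest ratio of absolute values of its nonzero maximal minors. Then every pair of bases can be reversed by at most $3r^2+8r\ln\Delta$ symmetric exchanges.
\end{customtheorem}

If the entries are integers of absolute value at most $H$, then $\Delta\leq r^{r/2}H^r$ by Hadamard's inequality. The bound is then $O(r^2\log(rH))$ for $r\geq 2$.

The main result concerns arbitrary pairs. The case $q=1$ is Question \ref{Question}, and larger $q$ shows that allowing bigger exchanges does not help.

\begin{customtheorem}{\ref{TheoremMain}}
Fix $q\geq 1$.
\begin{enumerate}
\item It is PSPACE-complete to decide, given a matrix over $\F_2$ and two compatible pairs of bases of its matroid, whether the pairs are joined by $q$-exchanges.
\item There is $c>0$ such that for every large $r$ some binary matroid of rank $r$ has two pairs of bases that are joined by $q$-exchanges, but not by fewer than $2^{cr}$ of them.
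\end{enumerate}
\end{customtheorem}

Part $(2)$ is optimal up to the value of $c$, because fewer than $4^r$ pairs are compatible with a given one. By part $(1)$, unless $\mathrm{NP}=\mathrm{PSPACE}$, neither equivalence nor its failure has certificates that can be checked in polynomial time. In this sense Conjecture \ref{ConjectureWhite} cannot be repaired. For the toric ideal we obtain:

\begin{customcorollary}{\ref{CorollaryIdeal}}
For binary matroids, membership of a quadratic binomial in $J_M$ is PSPACE-complete. There are quadratic binomials in $J_M$ whose every expression involves $2^{\Omega(r)}$ binomials of symmetric exchanges.
\end{customcorollary}

We do not settle Conjecture \ref{ConjectureGabow} with the exact bound $r$, nor the weakest of White's conjectures, which asks whether $I_M$ is generated by arbitrary quadrics.

\subsection{Outline of the paper}

Section \ref{SectionGraphs} restates the problem in terms of graphs. In Section \ref{SectionReverse} we prove Theorems \ref{TheoremReverse} and \ref{TheoremBound}. The point is that each Grassmann--Pl\"ucker relation involves only one equivalence class, so every class satisfies these relations on its own.

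In Section \ref{SectionOrientations} we attach a binary matroid to a graph. Every partition of this matroid into two bases determines an orientation of the graph. The direction of certain edges can be read from seven elements private to each of them, so a symmetric exchange reverses at most two such edges. In Section \ref{SectionMain} we use these orientations to reproduce the solution graph of an arbitrary Boolean formula, and deduce Theorem \ref{TheoremMain}.

\section{Graphs on pairs of bases}\label{SectionGraphs}

Exchanges preserve both $B_1\cap B_2$ and $B_1\cup B_2$. We may therefore contract the intersection and delete the elements outside the union. The result is a \emph{$2$-matroid}, that is, a matroid whose ground set $E$ is a disjoint union of two bases. We assume that its rank is positive.

Following \cite{La16}, a basis $B$ of a $2$-matroid is \emph{complementary} if $\overline{B}=E\setminus B$ is also a basis. Let $\Bc_q(M)$ be the graph on complementary bases in which distinct $B,B'$ are adjacent when $\lvert B\setminus B'\rvert\leq q$. Its edges are the $q$-exchanges between pairs $(B,\overline{B})$, and complementation is an automorphism of it. We write $\Bc(M)$ for $\Bc_1(M)$.

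\begin{observation}\label{ObservationIdeal}
Let $B,D$ be complementary bases of a $2$-matroid $M$. The binomial $y_By_{\overline{B}}-y_Dy_{\overline{D}}$ belongs to $J_M$ if and only if the distance from $B$ to $\{D,\overline{D}\}$ in $\Bc(M)$ is finite. Every expression of this binomial involves at least that many generators of $J_M$.
\end{observation}

\begin{proof}
Grade the polynomial ring by $\Z^E$, giving each variable the indicator vector of its basis as degree. The part of $J_M$ of degree $(1,\dots,1)$ is spanned by the generators of this degree. They are the differences of the ends of edges in the quotient of $\Bc(M)$ by complementation. A difference of two vertices is a linear combination of such differences if and only if the edges used contain a path between these vertices.
\end{proof}

We call a surjection $\pi$ from the vertices of a graph $G$ to the vertices of a graph $H$ a \emph{collapse} if:
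\begin{enumerate}
\item adjacent vertices have equal or adjacent images,
\item the preimage of every vertex induces a connected subgraph,
\item every edge of $H$ is the image of an edge of $G$.
\end{enumerate}
Lifting paths edge by edge gives the following standard facts (compare \cite[Lemma 2.1]{Er26}).

\begin{observation}\label{ObservationCollapse}
A collapse induces a bijection on connected components and does not increase distances. Its restriction over a union of components is a collapse, and so is a composition of collapses.
\end{observation}

\section{Reversing a pair in characteristic zero}\label{SectionReverse}

Let $\lvert E\rvert=2r$. For a function $\psi$ on $r$-subsets of $E$ define a function $\partial\psi$ on $(r-1)$-subsets by $\partial\psi(Z)=\sum_{B\supset Z}\psi(B)$. Functions with $\partial\psi=0$ are called null designs. The next lemma is a well-known property of them (see \cite{FrPa83}).

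\begin{lemma}\label{LemmaNull}
Suppose that $\psi$ takes values in a field of characteristic zero and $\partial\psi=0$. Then for every $r$-set $D$ and every $J\subset D$
$$\sum_{B:\,B\cap D=J}\psi(B)=(-1)^{r-\lvert J\rvert}\psi(D).$$
In particular, $\psi(\overline{D})=(-1)^r\psi(D)$.
\end{lemma}

\begin{proof}
If $\lvert I\rvert<r$, then $(r-\lvert I\rvert)\sum_{B\supset I}\psi(B)=\sum_{Z\supset I}\partial\psi(Z)=0$. By inclusion and exclusion the sum in the lemma equals
$$\sum_{J\subset I\subset D}(-1)^{\lvert I\setminus J\rvert}\sum_{B\supset I}\psi(B),$$
and only the term $I=D$ can be nonzero.
\end{proof}

Suppose that a $2$-matroid $M$ is represented by an $r\times E$ matrix $A$. Let $U$ be the diagonal matrix of variables $u_e$ for $e\in E$, and define $\theta$ by
$$\det\begin{pmatrix}AU\\ A\end{pmatrix}=\sum_{\lvert B\rvert=r}\theta(B)\prod_{e\in B}u_e.$$
By the Laplace expansion $\theta(B)=\pm\det A_B\det A_{\overline{B}}$. So the support of $\theta$ is the set of complementary bases. Adding a constant to all variables amounts to row operations and does not change the determinant. The sum of its partial derivatives therefore vanishes, which means that
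\begin{equation}\label{EquationPlucker}
\partial\theta=0.
\end{equation}
These are the Grassmann--Pl\"ucker relations.

\begin{theorem}\label{TheoremReverse}
Let $B_1,B_2$ be bases of a matroid representable over a field of characteristic zero. For every $X\subset B_1\setminus B_2$ there exists $Y\subset B_2\setminus B_1$ such that $((B_1\setminus X)\cup Y,(B_2\setminus Y)\cup X)$ is a pair of bases equivalent to $(B_1,B_2)$. In particular, $(B_1,B_2)$ is equivalent to $(B_2,B_1)$.
\end{theorem}

\begin{proof}
We may assume that $B_2=\overline{B_1}$. Let $\psi$ be equal to $\theta$ on the component of $B_1$ in $\Bc(M)$, and to zero elsewhere. Complementary bases containing a given $(r-1)$-set $Z$ are pairwise adjacent. Hence the component contains all of them or none, and \eqref{EquationPlucker} gives $\partial\psi(Z)=0$.

Apply Lemma \ref{LemmaNull} with $D=B_1$ and $J=B_1\setminus X$. Since $\psi(B_1)\neq 0$, the component contains a basis $B$ with $B\cap B_1=B_1\setminus X$. Take $Y=B\cap B_2$.
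\end{proof}

To bound the distance we replace the sharp cutoff of $\theta$ by an exponential one. This device is familiar from estimates of Combes--Thomas type \cite{CoTh73}.

\begin{theorem}\label{TheoremBound}
Let $M$ be represented by a complex matrix with $r$ independent rows, and let $\Delta$ be the largest ratio of absolute values of its nonzero maximal minors. Then every pair of bases can be reversed by at most $3r^2+8r\ln\Delta$ symmetric exchanges.
\end{theorem}

\begin{proof}
The reduction to a $2$-matroid increases neither $r$ nor $\Delta$, as the new maximal minors are proportional to some of the old ones. So let the pair be $(B_1,\overline{B_1})$, and let $L$ be the distance between $B_1$ and $\overline{B_1}$ in $\Bc(M)$. It is finite by Theorem \ref{TheoremReverse}.

We use the standard Hermitian product on functions. The operator $\partial^*\partial$ is the adjacency operator of the Johnson graph $J(2r,r)$ plus $r$ times the identity. The eigenvalues of that graph are $(r-i)^2-i$ for $i=0,\dots,r$ \cite[Section 9.1]{BrCoNe89}. Thus the eigenvalues of $\partial^*\partial$ are $j(j+1)$ for $j=0,\dots,r$, and the nonzero ones are at least $2$.

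Let $C$ be the unitary involution given by $C\psi(B)=(-1)^r\psi(\overline{B})$. By Lemma \ref{LemmaNull} it is the identity on $\ker\partial$. Writing any $\psi$ as $\psi_0+\psi_1$, with $\psi_0\in\ker\partial$ and $\psi_1\perp\ker\partial$, we get
\begin{equation}\label{EquationOverlap}
\langle\psi,C\psi\rangle\geq\lVert\psi_0\rVert^2-\lVert\psi_1\rVert^2=\lVert\psi\rVert^2-2\lVert\psi_1\rVert^2\geq\lVert\psi\rVert^2-\lVert\partial\psi\rVert^2.
\end{equation}

Let $d(B)$ be the distance from $B_1$ to $B$, and let $\varepsilon=\frac{1}{2r}$. Put $\psi(B)=(1-\varepsilon)^{d(B)}\theta(B)$ on the component of $B_1$, and $\psi(B)=0$ elsewhere. Suppose that an $(r-1)$-set $Z$ lies in a basis from this component. On complementary bases containing $Z$ the function $d$ takes values in $\{m,m+1\}$ for some $m$. Subtracting $(1-\varepsilon)^{m+1}\partial\theta(Z)=0$ we obtain
$$\partial\psi(Z)=\varepsilon\sum_{B\supset Z,\ d(B)=m}\psi(B).$$
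For all other $Z$ we have $\partial\psi(Z)=0$. Each $Z$ lies in $r+1$ sets $B$, and each $B$ contains $r$ sets $Z$. By the Cauchy--Schwarz inequality
$$\lVert\partial\psi\rVert^2\leq\varepsilon^2r(r+1)\lVert\psi\rVert^2\leq\tfrac{1}{2}\lVert\psi\rVert^2.$$
Hence \eqref{EquationOverlap} gives $\langle\psi,C\psi\rangle\geq\frac{1}{2}\lVert\psi\rVert^2\geq\frac{1}{2}\lvert\theta(B_1)\rvert^2$.

On the other hand, $d(\overline{B})$ is the distance from $B$ to $\overline{B_1}$, so $d(B)+d(\overline{B})\geq L$. Moreover $\lvert\theta(B)\rvert\leq\Delta^2\lvert\theta(B_1)\rvert$ for every $B$. Therefore
$$\langle\psi,C\psi\rangle\leq\binom{2r}{r}(1-\varepsilon)^L\Delta^4\lvert\theta(B_1)\rvert^2.$$
Together the two estimates give $e^{\varepsilon L}\leq 2\binom{2r}{r}\Delta^4\leq 4^r\Delta^4$. So $L\leq 2r^2\ln 4+8r\ln\Delta$, and $2\ln 4<3$.
\end{proof}

\section{Matroids built from orientations}\label{SectionOrientations}

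We start with a configuration of seven vectors. Let $W$ be a vector space over $\F_2$ with a basis $a,b,c,y$. Put
$$x=a+b+c,\qquad a'=a+y,\qquad b'=b+y,\qquad c'=c+y,$$
and let $T=\{a,a',b,b',c,c',z\}$, where $z$ is an element represented by the vector $x$. We call the sets $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$ \emph{legs}. Together they form one of the three blocks of Larson's matroid \cite{Lar26}, and the parity argument below is of the same kind as his. Part $(1)$ of the next lemma yields a counterexample to the case of two bases of a common basis conjecture from \cite{La16}. Such counterexamples were given by Ercan \cite{Er26}.

A \emph{triple} is a three-element set $X\subset T$ such that $T\setminus X$ is a basis of $W$. It is of \emph{type $x$} if adding the vector $x$ to $X$ gives a basis of $W$, and of \emph{type $y$} if adding $y$ does.

\begin{lemma}\label{LemmaGadget}
The set $T$ has the following properties:
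\begin{enumerate}
\item every triple has exactly one of the two types,
\item the matroids obtained from $T$ by adding an eighth element represented by $x$, or by $y$, are $2$-matroids whose graphs $\Bc$ are connected,
\item $T$ is a disjoint union of a triple of type $x$, a triple of type $y$, and one more element.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $y$ the three legs and $z$ become four points, any three of which are independent. So a leg together with one element from each of two further points is a basis. We list all three-element sets $X\subset T$.

Suppose that $X$ is a leg together with an element of another leg. Then $T\setminus X$ is a basis. The set $X$ is independent and spans $y$, but not $x$. So it is a triple of type $x$ only.

Suppose that $X$ is a leg together with $z$. Then $T\setminus X$ consists of two legs and has sum zero. So $X$ is not a triple.

Suppose that $X$ consists of $z$ and elements of two different legs. Then $T\setminus X$ is a basis. The set $X$ spans $x$ and is independent modulo $y$. So it is a triple of type $y$ only.

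Finally, suppose that $X$ has one element in each leg. Such a set is independent modulo $y$. Its sum is $x$ if the number of its primed elements is even, and $x+y$ otherwise. The set $T\setminus X$ consists of $z$ and another such set, of the opposite parity. Hence $X$ is a triple exactly when its parity is even. It then spans $x$, and is of type $y$ only. This proves $(1)$.

For $(2)$ we first join the triples of each type by steps that replace a single element. Triples of type $x$ containing the same leg are one step apart. The step from $\{a,a',b\}$ to $\{a,b,b'\}$ and its analogues change the leg. Triples of type $y$ containing $z$ correspond to the edges of the connected graph $K_{2,2,2}$, and two of them are one step apart when the edges meet. Every other triple of type $y$ is one step from a triple containing $z$.

It follows that the complementary bases containing the eighth element lie in one component, and so do their complements. By the symmetric exchange property of matroids some symmetric exchange moves the eighth element. So these two components coincide.

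For $(3)$ take $\{a,a',b\}$, $\{b',c,z\}$ and $c'$.
\end{proof}

Fix $q\geq 1$. A \emph{network} is a finite multigraph $\Gamma$ whose edges other than loops are divided into \emph{ordinary} and \emph{special} ones, so that every cycle other than a loop contains at least $2q$ special edges. In particular, ordinary edges form a forest. An orientation of $\Gamma$ is \emph{admissible} if exactly two edges enter each vertex, where a loop counts once. We consider only networks that have an admissible orientation. Let $\Or(\Gamma)$ be the graph on admissible orientations in which two distinct orientations are adjacent when they differ on at most $2q$ special edges.

The edges on which two admissible orientations differ decompose into directed cycles. Hence an admissible orientation is determined by the directions of special edges, and adjacent orientations differ on a single directed cycle with exactly $2q$ special edges.

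We now define a binary matroid $M(\Gamma)$. Its ambient space is a direct sum of \emph{blocks}. There is a block $\F_2e_v$ for each vertex $v$, and a copy $W_s$ of $W$ for each special edge $s$. The elements are:
\begin{itemize}
\item for each loop at $v$, the vector $e_v$,
\item for each ordinary edge $uv$, the vector $e_u+e_v$,
\item for each special edge $s=uv$, with its ends listed in any fixed order, a copy $T_s\subset W_s$ of $T$, the \emph{link} $e_u+x_s$ at $u$, and the \emph{link} $e_v+y_s$ at $v$.
\end{itemize}

An admissible orientation $o$ assigns each element to a block. Loops and ordinary edges go to their heads. For a special edge $s$, the link at the head goes to the head, while the link at the tail and the set $T_s$ go to $W_s$. Let $M_o$ be the matroid obtained by replacing every vector by its component in the block to which it is assigned. It is a direct sum of pairs of parallel elements, one for each vertex, and of matroids from Lemma \ref{LemmaGadget} $(2)$, one for each special edge.

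\begin{lemma}\label{LemmaFibres}
The matroid $M(\Gamma)$ is a $2$-matroid. The set of its complementary bases is the disjoint union of the sets of complementary bases of $M_o$, over all admissible orientations $o$.
\end{lemma}

\begin{proof}
Call an assignment of the elements of a set $B$ to blocks \emph{good} if in every block the components of the elements assigned to it form a basis of that block. Let $\lvert B\rvert$ be the dimension of the ambient space. By the Laplace expansion along blocks, the determinant of $B$ is the number of its good assignments modulo $2$.

Let $B$ be a complementary basis of $M_o$. Then $o$ gives a good assignment of $B$, and we claim that there is no other. For a special edge $s$, one of the sets $T_s\cap B$ and $T_s\setminus B$ is a triple, and its type corresponds to the link at the tail of $s$. A good assignment sends $T_s\cap B$ to $W_s$. If this set has four elements, no link can be sent there. If it has three, then by Lemma \ref{LemmaGadget} $(1)$ the link at the tail must be sent there, and the other link cannot be. Hence all good assignments of $B$ agree on links, so they can differ only on ordinary edges. If two of them did differ, they would do so on a nonempty forest, and a leaf of this forest would receive different numbers of elements. This proves the claim.

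Thus $B$ is a basis of the ambient space, and for the same reason so is $\overline{B}$. In particular $M(\Gamma)$ is a $2$-matroid spanning this space. The types of the triples determine the directions of all special edges, so $B$ determines $o$.

Conversely, let $B$ be a complementary basis of $M(\Gamma)$. Choose good assignments of $B$ and of $\overline{B}$. Together they send two elements to each vertex, and eight elements to each $W_s$. So exactly one link of $s$ goes to $W_s$, and the other goes to its vertex. Hence they come from an admissible orientation $o$, and $B$ is a complementary basis of $M_o$.
\end{proof}

Let $\pi(B)$ be the orientation $o$ such that $B$ is a complementary basis of $M_o$. Clearly $\pi(B)=\pi(\overline{B})$.

\begin{proposition}\label{PropositionCollapse}
The map $\pi:\Bc_q(M(\Gamma))\rightarrow\Or(\Gamma)$ is a collapse.
\end{proposition}

\begin{proof}
If $B$ and $B'$ are adjacent, their symmetric difference meets at most $2q$ of the sets $T_s$. On every other special edge the triple is unchanged, and so is the direction. Hence $\pi(B)$ and $\pi(B')$ are equal or adjacent.

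The preimage of $o$ is the vertex set of $\Bc(M_o)$. This graph is the Cartesian product of the graphs $\Bc$ of the summands of $M_o$. By Lemma \ref{LemmaGadget} $(2)$ it is nonempty and connected.

It remains to lift an edge $oo'$. The two orientations differ on a cycle, directed in $o$, with special edges $s_1,\dots,s_{2q}$ in this cyclic order. Indices are taken modulo $2q$. Let $P_i$ consist of the link of $s_i$ at its head, the ordinary edges of the cycle between $s_i$ and $s_{i+1}$, and the link of $s_{i+1}$ at its tail. Under both orientations each vertex between $s_i$ and $s_{i+1}$ receives exactly one element of $P_i$. Its second element lies in none of the sets $P_j$, and is the same for $o$ and $o'$. The block $W_{s_i}$ receives a link $l_i\in P_{i-1}$ under $o$, and its other link $l_i'\in P_i$ under $o'$.

We colour the elements red and blue. Colour $P_i$ red for odd $i$ and blue for even $i$. At each vertex of the cycle give the second element the opposite colour. In each block outside the cycle colour the assigned elements so that their components form a red basis and a blue basis. By Lemma \ref{LemmaGadget} $(3)$ we can write $T_{s_i}=X_i\sqcup X_i'\sqcup\{t_i\}$, where $X_i$ and $X_i'$ are triples whose types correspond to $l_i$ and $l_i'$. Give $X_i$ the colour of $l_i$, and $X_i'$ the colour of $l_i'$. These two colours are different.

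Only the elements $t_i$ are left. If every $t_i$ gets the colour of $l_i'$, then under $o$ the block $W_{s_i}$ is split into the bases $X_i\cup l_i$ and $X_i'\cup t_i$. So the red elements form a complementary basis $B$ of $M_o$. If every $t_i$ gets the colour of $l_i$, then under $o'$ the block is split into the bases $X_i\cup t_i$ and $X_i'\cup l_i'$. So the red elements form a complementary basis $B'$ of $M_{o'}$. The symmetric difference of $B$ and $B'$ has $2q$ elements, hence they are adjacent.
\end{proof}

\section{White's problem for arbitrary pairs}\label{SectionMain}

By a \emph{formula} we mean a conjunction of clauses with at most three literals each. For a formula $\varphi$, or any other system of Boolean constraints, let $\Sol(\varphi)$ be the graph on its solutions in which two solutions are adjacent when they differ in one variable. We show that every such graph is present in a binary matroid.

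\begin{theorem}\label{TheoremUniversal}
Fix $q\geq 1$. For a satisfiable formula $\varphi$ with $n$ variables and $m$ clauses one can construct in polynomial time a matrix of a binary $2$-matroid $M$ of rank $O(n+m)$ with the following property. There are a union $\mathcal{U}$ of components of $\Bc_q(M)$, closed under complementation, and a collapse $\rho:\mathcal{U}\rightarrow\Sol(\varphi)$ with $\rho(B)=\rho(\overline{B})$. A preimage of a given solution can be computed in polynomial time.
\end{theorem}

\begin{proof}
We pass from the formula to a system of gates, and from the gates to a network.

\smallskip
\emph{Step 1: gates.} We use two kinds of constraints, called \emph{gates}. The gate $\fork(\alpha,\beta,\gamma)$ requires $\alpha\geq\beta$ and $\alpha\geq\gamma$. The gate $\nae(\alpha,\beta,\gamma)$ requires $\alpha+\beta+\gamma\in\{1,2\}$. Arguments are literals or the constant $0$. Forks distribute a signal in the manner of the constraint logic of Hearn and Demaine \cite{HeDe05}.

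Delete the clauses that contain a variable together with its negation. Repeat literals so that each clause has exactly three occurrences. For each of the $2n$ literals $\ell$, if it occurs $k\geq 0$ times, introduce variables $w_1,\dots,w_k$ for its occurrences and further variables $p_1,\dots,p_k$. Put $p_0=\ell$ and impose the gates
$$\fork(p_{j-1},p_j,w_j)\ \text{ for }j=1,\dots,k,\qquad\text{and}\qquad\fork(p_k,0,0).$$
For each clause impose $\nae$ on the variables of its three occurrences. Call the resulting system $\Phi$. Every variable of $\Phi$, including those of $\varphi$, appears in exactly two gates, and two gates share at most one variable.

We claim that forgetting the new variables is a collapse $\Sol(\Phi)\rightarrow\Sol(\varphi)$. In a solution of $\Phi$ we have $w_j\leq\ell$, so all clauses are satisfied and the map is well defined. Condition $(1)$ is clear.

For $(2)$ fix a solution of $\varphi$. In any extension of it we can make $p_1,p_2,\dots$ equal to $\ell$, one after another, for every literal $\ell$. After that the clauses are independent. In each of them the occurrences with $w=1$ may form any set of one or two true occurrences. There is at least one such set, and all of them are joined by adding and removing single occurrences. So the preimage is nonempty and connected.

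For $(3)$ take two solutions of $\varphi$ that differ in a variable $\xi$. No clause contains both literals of $\xi$, so each clause has a true occurrence that does not involve $\xi$. Put $w=1$ for one such occurrence in each clause, and $w=0$ elsewhere. For $j\geq 1$ put $p_j=0$ for the two literals of $\xi$, and $p_j=\ell$ for every other literal $\ell$. Then both values of $\xi$ give solutions of $\Phi$.

\smallskip
\emph{Step 2: the network.} Each gate gets its own tree of ordinary edges. To each value of each argument we attach a vertex of this tree, its \emph{position}. Imagine that each of the three arguments sends one edge into the tree, at the position of its value. We choose the trees so that this can be completed to in-degree two everywhere exactly when the gate is satisfied.

For $\nae$ the tree is a single edge $AB$. The value $1$ of any argument has position $A$, and the value $0$ has position $B$. The completion exists if and only if one or two edges arrive at $A$.

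For $\fork(\alpha,\beta,\gamma)$ the tree is a path $ABC$, and we add a loop at $A$. The positions are:
$$\begin{array}{c|ccc}
 &\alpha&\beta&\gamma\\ \hline
0&A&B&C\\
1&C&A&B
\end{array}$$
The edge $AB$ can be directed to give $A$ in-degree two unless $\alpha=0$ and $\beta=1$. The edge $BC$ can be directed to give $C$ in-degree two unless $\alpha=0$ and $\gamma=1$. The three in-degrees sum to six, so the condition at $B$ follows.

Now we join the trees. For a constant argument add a loop at its position. Let a variable appear in gates $g$ and $h$. Denote by $g_i$ and $h_i$ the positions of the corresponding arguments when the variable has value $i$. Add two \emph{connections}, one between $g_1$ and $h_0$, and one between $g_0$ and $h_1$. A connection is a path of $q$ special edges with a loop at each of its $q-1$ new inner vertices. Call the resulting graph $\Gamma$.

A cycle of $\Gamma$ other than a loop passes through at least two connections, so it has at least $2q$ special edges. If it has exactly $2q$, it passes through two connections between the same two gates. These belong to one variable, because two gates share at most one.

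In an admissible orientation every connection is a directed path. Call the orientation \emph{regular} if for every variable its two connections end in different trees. They then end at $g_i$ and $h_i$ for some $i$, and we take $i$ as the value of the variable. By the choice of the trees, this is a bijection between regular orientations and solutions of $\Phi$. In particular $\Gamma$ has an admissible orientation.

An edge of $\Or(\Gamma)$ reverses the two connections of one variable and no other special edge. So it preserves regularity, and changes the value of one variable. Conversely, solutions differing in one variable give orientations differing on exactly $2q$ special edges. Hence regular orientations form a union of components of $\Or(\Gamma)$ isomorphic to $\Sol(\Phi)$.

\smallskip
\emph{Step 3: the matroid.} Let $M=M(\Gamma)$, and let $\mathcal{U}$ be the preimage under $\pi$ of the set of regular orientations. By Proposition \ref{PropositionCollapse} and Observation \ref{ObservationCollapse}, the set $\mathcal{U}$ is a union of components and the composition $\rho:\mathcal{U}\rightarrow\Sol(\Phi)\rightarrow\Sol(\varphi)$ is a collapse. The rank of $M$ is the number of vertices of $\Gamma$ plus four times the number of special edges, which is $O(n+m)$. To find a preimage of a solution, extend it as in Step 1, orient $\Gamma$ as in Step 2, and choose a complementary basis in each summand of $M_o$.
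\end{proof}

We also need formulas of linear size whose solutions are far apart. The construction below follows the idea used for shortest paths by Kami\'nski, Medvedev and Milani\v{c} \cite{KaMeMi11}.

\begin{lemma}\label{LemmaLong}
For every $n\geq 1$ there is a formula with $O(n)$ variables and clauses that has two solutions at a finite distance of at least $2^n$.
\end{lemma}

\begin{proof}
Encode numbers $v_1,\dots,v_n\in\{0,1,2,3,4\}$ as $v_i=\xi_{i1}+\dots+\xi_{i4}$, where $\xi_{i1}\geq\dots\geq\xi_{i4}$ are Boolean variables. Changing one variable means changing one $v_i$ by one. For $i<n$ require that $v_i=0$ if $v_{i+1}\in\{0,4\}$, and that $v_i=4$ if $v_{i+1}=2$. All these conditions are expressed by clauses with at most three literals.

We show by induction that $(0,\dots,0,0)$ and $(0,\dots,0,4)$ are joined. For $n=1$ this is clear. For $n>1$ raise $v_n$ to $1$, and follow the path for $n-1$ to make $v_{n-1}=4$. Then raise $v_n$ to $3$, follow that path backwards, and raise $v_n$ to $4$.

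On any walk that takes $v_{i+1}$ from one of the values $0,4$ to the other, $v_{i+1}$ passes through $2$. So $v_i$ goes from $0$ to $4$ and back. By induction on $i$, a walk that takes $v_i$ from one of these values to the other has at least $2^i$ steps.
\end{proof}

\begin{theorem}\label{TheoremMain}
Fix $q\geq 1$.
\begin{enumerate}
\item It is PSPACE-complete to decide, given a matrix over $\F_2$ and two compatible pairs of bases of its matroid, whether the pairs are joined by $q$-exchanges.
\item There is $c>0$ such that for every large $r$ some binary matroid of rank $r$ has two pairs of bases that are joined by $q$-exchanges, but not by fewer than $2^{cr}$ of them.
\end{enumerate}
\end{theorem}

\begin{proof}
One can guess a sequence of exchanges while storing only the current pair. By Savitch's theorem \cite{Sa70} nondeterministic polynomial space equals PSPACE, so the problem lies in PSPACE.

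Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GoKoMaPa09} proved that it is PSPACE-complete to decide whether two given solutions of a formula $\varphi$, with at most three literals per clause, are joined in $\Sol(\varphi)$. Apply Theorem \ref{TheoremUniversal} to $\varphi$, and compute preimages $B$ and $D$ of the two solutions. The pairs $(B,\overline{B})$ and $(D,\overline{D})$ are compatible. Since $\mathcal{U}$ is a union of components, Observation \ref{ObservationCollapse} shows that they are joined by $q$-exchanges if and only if the solutions are joined. This proves $(1)$.

For $(2)$ do the same with the formula from Lemma \ref{LemmaLong}. The rank is at most $Kn$ for a constant $K$ depending on $q$. The two pairs are joined, and their distance is at least $2^n$, because a collapse does not increase distances. Given $r$, take $n=\lfloor r/K\rfloor$ and add direct summands $U_{1,2}$ to reach rank $r$. Split these summands in the same way in both pairs, so that the distance does not change.
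\end{proof}

\begin{corollary}\label{CorollaryIdeal}
For binary matroids, membership of a quadratic binomial in $J_M$ is PSPACE-complete. There are quadratic binomials in $J_M$ whose every expression involves $2^{\Omega(r)}$ binomials of symmetric exchanges.
\end{corollary}

\begin{proof}
By the argument of Observation \ref{ObservationIdeal}, a binomial $y_{B_1}y_{B_2}-y_{D_1}y_{D_2}$ lies in $J_M$ if and only if $(B_1,B_2)$ is equivalent to $(D_1,D_2)$ or to $(D_2,D_1)$. So the problem is in PSPACE. Now take $q=1$ in the proof of Theorem \ref{TheoremMain}. Since $\rho(D)=\rho(\overline{D})$, the basis $B$ is joined to $D$ if and only if it is joined to $\overline{D}$, and the lower bound on the distance holds for both. Observation \ref{ObservationIdeal} gives both assertions.
\end{proof}

\end{document}
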